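\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\frnorm}[1]{\|#1\|_{\mathsf F}}
\newcommand{\norm}[1]{\|#1\|_2}
\newcommand{\T}[1]{{#1}^{\mathsf T}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\opt}{\textnormal{Opt}}
\newcommand{\cost}{\textnormal{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbf S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bg}{\mathbf g}

\title{Short Proofs of Sketching Guarantees and Lower Bounds\\ for Ridge Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

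\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kacham and Woodruff that iterative
sketching solves ridge regression when each sketch is a constant-distortion
subspace embedding with an Approximate Matrix Multiplication (AMM) guarantee.
The proof takes one inner product of the update rule with the error, a device
borrowed from the analysis of the iterative Hessian sketch. It keeps all the
original constants and uses no singular value decomposition, no estimate for a
perturbed inverse, and no auxiliary regression problem. We also give a short
proof of their matching $\Omega(n\sigma^2/(\lambda\eps))$ lower bound on the
sketch size. That proof removes their assumption that the sketch is
non-dilating. For $n\ge2$ and small $\eps$, it applies to every method that
computes a dual solution from the sketch.
\end{abstract}

\section{Introduction}
For $A\in\R^{n\times d}$ with $n\le d$, $b\in\R^n$ and $\lambda>0$, ridge
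regression asks for the minimizer $x^*$ of
\[
  \cost(x)=\norm{Ax-b}^2+\lambda\norm{x}^2 .
\]
Write $\opt=\cost(x^*)$ and $\sigma=\norm A$, and call $x$ a $1+\eps$
approximation if $\cost(x)\le(1+\eps)\opt$. The expensive part of the formula
$x^*=\T A(A\T A+\lambda I)^{-1}b$ is the product $A\T A$. A sketching matrix
$S\in\R^{m\times d}$ gives the cheaper estimate
\begin{equation}\label{eq:estimate}
  \tilde x=\T A(A\T SS\T A+\lambda I)^{-1}b .
\end{equation}
Chowdhury, Yang and Drineas \cite{CYD} apply this estimate repeatedly to the
residual. In their analysis, the rate of convergence is set by the distortion
of $S$ on the row space of $A$. Kacham and Woodruff \cite{KW} showed that
constant distortion is enough if each iteration draws a new sketch with the
following property.

\begin{definition}[AMM]
A matrix $S$ has the $\delta$-AMM property for a pair $(M,N)$ if
$\frnorm{\T M(\T SS-I)N}\le\delta\frnorm M\frnorm N$.
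\end{definition}

\begin{theorem}[Informal; Theorem 3.1 of \cite{KW}]
After $t$ iterations with independent sketches that have distortion $1/2$ and
the $\sqrt{\eps/(4n)}$-AMM property, the output is within
$\eps^{t/2}\norm{x^*}$ of $x^*$ with probability at least $9/10$.
\end{theorem}

This is the main theorem of \cite{KW}, and Section~\ref{sec:alg} proves it in
full. Both the original proof and the recent analysis of Ma, Li and Drineas
\cite{MLD} solve for the new error in the singular basis of $A$ and then bound
the inverse that appears. We do not solve for the error. It satisfies a linear
equation, and the inner product of that equation with the error has the
embedding hypothesis on one side and the AMM hypothesis on the other.

Testing an equation against its own error is a classical idea. In sketching it
is the ``basic inequality'' of Pilanci and Wainwright
\cite[proof of Theorem 2]{PW} for constrained least squares. Wang et al.\
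\cite{WLMKS} identified \eqref{eq:estimate} as a Hessian sketch of the dual
problem and analyzed it for sub-Gaussian sketches; see \cite{LPP} for a related
dual argument. Our addition is the observation that this device, with AMM
applied to the projector onto the row space, proves the whole theorem.

\subsection{Lower bounds for Ridge Regression}
Kacham and Woodruff also show that their sketch size is optimal
\cite[Theorem 5.5]{KW}. If an oblivious sketch makes \eqref{eq:estimate} a
$1+\eps$ approximation, then $m=\Omega(n\sigma^2/(\lambda\eps))$. They assume
that the sketch is \emph{non-dilating}: on each fixed $n$-dimensional subspace,
its norm is $O(1)$ with probability $0.99$. The proof is the longest argument of
their paper. It converts the regression guarantee into an AMM guarantee on a
random subspace, replaces a block of a Haar orthogonal matrix by a Gaussian
matrix in total variation, and compares the second and fourth moments of the
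singular values of the sketch.

Section~\ref{sec:lower} replaces these steps by one lemma. If $A$ is Gaussian,
then $A\T S$ is independent of the part of $A$ in $\ker S$. That part adds noise
to each of the $n$ equations $(A\T A+\lambda I)y=b$, and no $y$ computed from
the sketch can cancel the noise. Only the dimension of $\ker S$ matters, so
non-dilation is not needed.

Lower bounds against arbitrary estimators are known for sketched overdetermined
least squares \cite{PW,SPO}, as are sharp bounds over all embeddings for
sketch-and-solve \cite{EW}. Those results concern a different problem, and we do
not use them.

\subsection{Lower bounds for AMM}
The one-row case of our lemma gives the $\Omega(1/\delta^2)$ lower bound for
$\delta$-AMM \cite[Theorem 5.4]{KW}, without the condition
$\delta=O(1/\sqrt n)$. We claim no novelty for this case. In substance it is the
constant-probability Johnson--Lindenstrauss lower bound of Jayram and Woodruff
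\cite{JW} and of Kane, Meka and Nelson \cite{KMN}. The idea of splitting a
random input along the kernel of the sketch comes from \cite{KMN}; see also
\cite{BGK}.

We do not revisit the results of \cite{KW} on specific sketches, kernel ridge
regression, or communication complexity.

\section{Preliminaries}
Random sketches and Gaussian variables are written in boldface. A Gaussian
matrix or vector has independent $N(0,1)$ entries. Sketches have $m\ge1$ rows,
all functions are measurable, and the constants in $\Omega(\cdot)$ are absolute.

Put $K=A\T A+\lambda I$ and $y^*=K^{-1}b$. The gradient of the cost at $\T Ay$
is $2\T A(Ky-b)$, so $x^*=\T Ay^*$. Expanding the cost at its minimizer gives
\begin{equation}\label{eq:cost}
  \cost(x)-\opt=\norm{A(x-x^*)}^2+\lambda\norm{x-x^*}^2 .
\end{equation}

\section{Iterative Algorithm for Ridge Regression}\label{sec:alg}
The statement below is Theorem 3.1 of \cite{KW} with a weaker first hypothesis.
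The original also assumes $\norm{\bS_j\T Az}^2\le\frac32\norm{\T Az}^2$.

\begin{theorem}\label{thm:main}
Let the sketches $\bS_1,\dots,\bS_t$ in Algorithm~\ref{alg:main} be independent,
and suppose that for each $j$,
\begin{enumerate}
\item with probability at least $1-1/(20t)$, we have
  $\norm{\bS_j\T Az}^2\ge\frac12\norm{\T Az}^2$ for all $z\in\R^n$;
\item for each fixed pair $(M,N)$, with probability at least $1-1/(20t)$, the
  sketch $\bS_j$ has the $\sqrt{\eps/(4n)}$-AMM property for $(M,N)$.
\end{enumerate}
Then, with probability at least $9/10$,
\[
  \norm{\hat x-x^*}\le\eps^{t/2}\norm{x^*}
  \qquad\text{and}\qquad
  \cost(\hat x)\le\bigl(1+(\sigma^2/\lambda+1)\eps^t\bigr)\opt .
\]
\end{theorem}

\begin{algorithm}[ht]
\caption{\textsc{RidgeRegression} \cite{CYD,KW}}\label{alg:main}
\begin{algorithmic}
\STATE $y_0\gets0$
\FOR{$j=1,\dots,t$}
  \STATE draw $\bS_j$ and form $K_j\gets A\T{\bS_j}\bS_j\T A+\lambda I$
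  \STATE $y_j\gets y_{j-1}+K_j^{-1}(b-Ky_{j-1})$
\ENDFOR
\STATE \textbf{return} $\hat x=\T Ay_t$
\end{algorithmic}
\end{algorithm}

This is Algorithm 1 of \cite{KW} written with running sums: their $y^{(j)}$ is
$y_j-y_{j-1}$, and their $b^{(j)}$ is $b-Ky_{j-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z_j=y^*-y_j$ and $e_j=\T Az_j$, so that $e_0=x^*$ and $e_t=x^*-\hat x$.
Since $b-Ky_{j-1}=Kz_{j-1}$, the update rule reads
\begin{equation}\label{eq:update}
  K_jz_j=(K_j-K)z_{j-1}=A(\T{\bS_j}\bS_j-I)e_{j-1}.
\end{equation}
Let $P$ be the orthogonal projector onto the row space of $A$, so that
$Pe_j=e_j$ and $\frnorm P\le\sqrt n$. The vector $e_{j-1}$ is independent of
$\bS_j$. By a union bound, with probability at least $9/10$, every $\bS_j$
satisfies the inequality in 1 and has the AMM property for $(P,e_{j-1})$. On
this event, the inner product of \eqref{eq:update} with $z_j$ gives
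\begin{equation}\label{eq:chain}
  \tfrac12\norm{e_j}^2
  \;\le\;\norm{\bS_je_j}^2+\lambda\norm{z_j}^2
  \;=\;\bigl\langle e_j,\,P(\T{\bS_j}\bS_j-I)e_{j-1}\bigr\rangle
  \;\le\;\tfrac12\sqrt\eps\,\norm{e_j}\norm{e_{j-1}},
\end{equation}
where the last step is Cauchy--Schwarz followed by AMM. Hence
$\norm{e_j}\le\sqrt\eps\,\norm{e_{j-1}}$ for all $j$, which proves the first
bound. By \eqref{eq:cost},
$\cost(\hat x)-\opt\le(\sigma^2+\lambda)\eps^t\norm{x^*}^2$. The second bound
follows because $\lambda\norm{x^*}^2\le\opt$.
\end{proof}

\subsection{Proofs: Earlier vs Current Work}
The proof in \cite{KW} rests on two lemmas. Their Lemma 3.2 introduces a shifted
regression problem for each iteration and identifies its optimum. Their Lemma
3.3 writes $A=U\Sigma\T V$ and $E=\T V\T SSV-I$, expresses the exact and
sketched solutions in these coordinates, and compares them through the inverse
of the nonsymmetric matrix $I+(I+\lambda\Sigma^{-2})^{-1}E$. The bound on that
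inverse uses both sides of the embedding guarantee.

Ma, Li and Drineas study column sampling, but their error formulas
\cite[Lemmas 3.1 and 4.1]{MLD} hold for every sketch and also lead to the
theorem. They keep the residual problems, the singular coordinates and a norm
bound for a perturbed inverse. In return they obtain bounds in terms of the
statistical dimension, which we do not pursue.

In the proof above, \eqref{eq:update} and \eqref{eq:chain} replace all of these
steps, and no outside result is used.

\section{Lower bounds}\label{sec:lower}
In this section the sketch is oblivious, meaning that its distribution does not
depend on the input. We use the following standard estimate
\cite[Theorem II.13]{DS}. For $r\le D$ and $u\ge0$, the $r$ singular values of
an $r\times D$ Gaussian matrix $\bG$ all lie within $\sqrt r+u$ of $\sqrt D$
with probability at least $1-2e^{-u^2/2}$. Taking $u=3$, we see that for
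$D\ge64r$, with probability at least $9/10$,
\begin{equation}\label{eq:spectrum}
  (D/4)I\preceq\bG\T\bG\preceq4D\,I .
\end{equation}
The next lemma says that a sketch cannot predict a product with $\bG\T\bG$.

\begin{lemma}\label{lem:hidden}
There is an absolute integer $C\ge64$ with the following property. Let $D=Cm$,
fix $S\in\R^{m\times D}$, and let $\bG$ be an $r\times D$ Gaussian matrix. If
$y,v\in\R^r$ are functions of $\bG\T S$, then with probability at least $1/2$,
\[
  \norm{\bG\T\bG y-v}^2\ge\frac{rD}{64}\norm y^2 .
\]
\end{lemma}

\begin{proof}
Let $k=D-m$. Choose an orthogonal matrix $[Q_1\ Q_2]$ in which $Q_2$ has $k$
columns and $SQ_2=0$. Then $\bX=\bG Q_1$ and $\bZ=\bG Q_2$ are independent
Gaussian matrices, $\bG\T S$ is a function of $\bX$, and
$\bG\T\bG=\bX\T\bX+\bZ\T\bZ$.

Condition on $\bX$, which fixes $y$ and $v$. The case $y=0$ is trivial, so
rescale both vectors to make $\norm y=1$. Extend $u_1=y$ to an orthonormal basis
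$u_1,\dots,u_r$. The vectors $\bg_i=\T\bZ u_i\in\R^k$ are independent and
Gaussian, and for some constants $a_i$,
\[
  \langle u_i,\bG\T\bG y-v\rangle=\langle\bg_i,\bg_1\rangle-a_i .
\]
Each $\langle\bg_i,\bg_1\rangle$ is a sum of $k$ i.i.d.\ terms. These terms have
one of two fixed laws, of variance $2$ if $i=1$ and variance $1$ otherwise. In
the central limit theorem the distribution functions converge uniformly. So such
a sum falls in any given interval of length $\sqrt k/2$ with probability at most
$1/(2\sqrt{2\pi})+o(1)$ as $k\to\infty$. Since $k\ge C-1$, this is at most $1/4$
when $C$ is large enough.

The expected number of $i$ with $|\langle\bg_i,\bg_1\rangle-a_i|<\sqrt k/4$ is
therefore at most $r/4$. By Markov's inequality, with probability at least $1/2$
there are at most $r/2$ such indices. The other coordinates then contribute at
least $rk/32\ge rD/64$ to the squared norm.
\end{proof}

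From now on $D=Cm$. Each bound below is immediate if $d\le D$, so we assume
$d>D$ and let $\bS'$ consist of the first $D$ columns of $\bS$. Gaussian inputs
are drawn independently of $\bS$, and Lemma~\ref{lem:hidden} is applied to
$\bS'$ conditionally on $\bS$.

\subsection{Lower bounds for AMM}
\begin{theorem}\label{thm:amm}
Let $n\ge1$ and $\delta>0$. Suppose that for each $M\in\R^{d\times n}$, the
random matrix $\bS\in\R^{m\times d}$ has the $\delta$-AMM property for $(M,M)$
with probability at least $2/3$. Then $m=\Omega(\min\{d,1/\delta^2\})$.
\end{theorem}

\begin{proof}
Let the only nonzero column of $M$ be a Gaussian vector $\bg\in\R^D$ padded with
zeros. Apply Lemma~\ref{lem:hidden} with $r=1$, $y=1$ and $v=\norm{\bS'\bg}^2$.
By the lemma, the hypothesis and Markov's inequality, the three inequalities
\[
  \sqrt D/8\le\bigl|\norm\bg^2-\norm{\bS'\bg}^2\bigr|
  \le\delta\norm\bg^2\le10\delta D
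\]
fail with probabilities at most $1/2$, $1/3$ and $1/10$. These sum to less than
$1$, so $Cm=D\ge1/(80\delta)^2$.
\end{proof}

\subsection{Lower Bound Wrapup}
The identity $b-Ax^*=\lambda y^*$ and equation \eqref{eq:cost} give
\begin{equation}\label{eq:dual}
  \opt=\lambda\T bK^{-1}b,\qquad
  \cost(\T Ay)-\opt=\T{(y-y^*)}A\T AK(y-y^*).
\end{equation}

\begin{theorem}\label{thm:any}
There is an absolute constant $c>0$ such that the following holds for $n\ge2$,
$\alpha\ge1$ and $0<\eps\le c\alpha$. Let $\bS\in\R^{m\times d}$ be random, and
let $y\in\R^n$ be any function of $(\bS,A\T\bS,b,\lambda)$. Suppose that on each
instance with $A\in\R^{n\times d}$ and $\sigma^2/\lambda=\alpha$, the vector
$\T Ay$ is a $1+\eps$ approximation with probability at least $2/3$. Then
$m=\Omega(\min\{d,n\alpha/\eps\})$.
\end{theorem}

\begin{proof}
Let $r=\min\{m,n-1\}$ and let $\bG$ be an $r\times D$ Gaussian matrix. Take
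\[
  A=\begin{bmatrix}\bG&0\\0&2\sqrt D\end{bmatrix}
  \text{ padded with zeros to size }n\times d,\qquad
  b=\T{(1,0,\dots,0)},\qquad\lambda=4D/\alpha .
\]
The scalar entry $2\sqrt D$ makes $\sigma^2/\lambda=\alpha$ whenever
\eqref{eq:spectrum} holds. So with probability at least
$\frac9{10}\cdot\frac23>\frac12$, the event \eqref{eq:spectrum} holds and
$\T Ay$ is a $1+\eps$ approximation.

Let $y',b'$ be the first $r$ coordinates of $y,b$, and put
$K'=\bG\T\bG+\lambda I$. Given $\bS$, the vector $y'$ is a function of
$\bG\T{(\bS')}$. Lemma~\ref{lem:hidden} with $v=b'-\lambda y'$ shows that, with
probability at least $1/2$,
\begin{equation}\label{eq:large}
  \norm{K'y'-b'}^2\ge\frac{rD}{64}\norm{y'}^2 .
\end{equation}
Fix an outcome in which all three events occur.

The cost is a sum over the blocks of $A$, and every block after the first has
optimum $0$. Thus $\T\bG y'$ is a $1+\eps$ approximation for
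$(\bG,b',\lambda)$. From \eqref{eq:spectrum} and $\lambda\le4D$ we have
$(D/4)I\preceq K'\preceq8D\,I$ and $K'\preceq17\,\bG\T\bG$. Since $K'$ commutes
with $\bG\T\bG$, applying \eqref{eq:dual} to this smaller instance gives
\begin{equation}\label{eq:small}
  \norm{K'y'-b'}^2\le17\eps\,\opt\le17\eps\cdot\frac{4\lambda}{D}
  =\frac{272\eps}{\alpha}.
\end{equation}
For small $c$ this is at most $1/4$, and then
$8D\norm{y'}\ge\norm{K'y'}\ge1/2$. Now \eqref{eq:large} and \eqref{eq:small}
give
\[
  \frac rm\le272\cdot2^{14}\,C\,\frac\eps\alpha .
\]
For small $c$ the right side is less than $1$. Hence $r=n-1\ge n/2$, and
$m=\Omega(n\alpha/\eps)$.
\end{proof}

Specializing to the estimate \eqref{eq:estimate} gives Theorem 5.5 of \cite{KW}
for all oblivious sketches, non-dilating or not.

\begin{theorem}\label{thm:ridge}
Let $1\le n\le d$, $\alpha\ge1$ and $0<\eps\le\alpha/2$. Suppose that on each
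instance with $A\in\R^{n\times d}$ and $\sigma^2/\lambda=\alpha$, the random
matrix $\bS\in\R^{m\times d}$ makes \eqref{eq:estimate} a $1+\eps$ approximation
with probability at least $2/3$. Then $m=\Omega(\min\{d,n\alpha/\eps\})$.
\end{theorem}

This is a case of Theorem~\ref{thm:any} unless $n=1$ or $\eps>c\alpha$.
Appendix~\ref{app} treats these two boundary cases.

The statement in \cite{KW} leaves the ranges of $d$ and $\eps$ implicit. Its
proof, through their Lemma 5.3, needs $d$ large and $\eps/\alpha$ small. Some
such conditions are necessary: $S=I_d$ is always exact, and by \eqref{eq:dual}
even $S=0$ succeeds when $\alpha=\eps=1$.

\appendix
\section{Missing Proofs from Section~\ref{sec:lower}}\label{app}
\begin{proof}[Boundary cases of Theorem~\ref{thm:ridge}]
We use instances with $\lambda=1$, $A\T A=\alpha I$ and $\norm b=1$. Let
$y=(A\T\bS\bS\T A+I)^{-1}b$ and $\eta=\sqrt{\eps/\alpha}\le1/\sqrt2$. By
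\eqref{eq:dual}, $\T Ay$ is a $1+\eps$ approximation exactly when
\begin{equation}\label{eq:flat}
  \norm{(1+\alpha)y-b}\le\eta .
\end{equation}

\emph{Case $n=1$.} Take $b=1$ and $A=\sqrt\alpha\,\T a$ for an arbitrary unit
vector $a$. Then \eqref{eq:flat} says that
$q=(1+\alpha)/(1+\alpha\norm{\bS a}^2)$ satisfies $|q-1|\le\eta$. In particular
$q\ge1/4$, so
\[
  \bigl|\norm{\bS a}^2-1\bigr|=\frac{1+\alpha}{\alpha}\cdot\frac{|q-1|}{q}
  \le8\eta .
\]
Theorem~\ref{thm:amm} with $\delta=8\eta$ gives the claim.

\emph{Case $\eps>c\alpha$.} Here $n\alpha/\eps<n/c$, so it is enough to prove
$m\ge n/3$. Take $A=\sqrt\alpha\,[I_n\ 0]$, and let $\Pi$ be the orthogonal
projector onto the column space of $A\T\bS$. The definition of $y$ gives
$(I-\Pi)y=(I-\Pi)b$. So \eqref{eq:flat} implies
$\alpha\norm{(I-\Pi)b}\le\eta$, and hence $\norm{\Pi b}^2\ge1/2$. It follows
that $\E\norm{\Pi b}^2\ge1/3$ for every unit vector $b$. Summing over an
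orthonormal basis gives $m\ge\E\operatorname{tr}\Pi\ge n/3$.
\end{proof}

\end{document}
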